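\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}
\newcommand{\dlim}{\varinjlim}
\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}

\title[A short proof for uniform direct limits]{A short proof of the Banakh--Repov\v s theorem on the topology of uniform direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0\subset X_1\subset\cdots$ be uniform spaces, each a subspace of the next. Banakh and Repov\v s proved that the balls $B(x;\sum_{i\ge|x|}U_i)$, where $U_i$ is an entourage of $X_i$, form a base of the topology of the uniform direct limit $\ulim X_n$. We give a short proof, which constructs a single real-valued function by iterating McShane's infimum formula. It needs no extension theorem, no limit pseudometric and no analysis of chains. We also give short proofs of their description of the uniformity of $\ulim X_n$ and of their continuity criterion.
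\end{abstract}
\maketitle

\section{Introduction}

Uniform direct limits are a basic tool in the topological study of LF-spaces and of direct limits of topological groups, see \cite{BMRSY}, \cite{BR}, \cite{BRG}, \cite{BRLF}. These applications rest on an explicit base of the topology, found by Banakh and Repov\v s \cite{BR}. The purpose of this paper is to obtain that base by a much shorter argument.

A {\em tower} of uniform spaces is a sequence
$$X_0\subset X_1\subset X_2\subset\cdots$$
in which every $X_n$ is a uniform subspace of $X_{n+1}$. The subspaces need not be closed, and no separation axiom is assumed (see Remark~\ref{separated}). The {\em uniform direct limit} $\ulim X_n$ is the set $X=\bigcup_{n\in\w}X_n$ with the finest uniformity for which all inclusions $X_n\to X$ are uniformly continuous. The {\em height} $|x|$ of a point $x\in X$ is the least $n$ with $x\in X_n$.

We write $\U_Z$ for the uniformity of a uniform space $Z$. For relations $U,V$ and a set $A$ put
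$$
\begin{aligned}
U+V&=\{(x,z):(x,y)\in U\mbox{ and }(y,z)\in V\mbox{ for some }y\},\\
B(A;U)&=\{y:(a,y)\in U\mbox{ for some }a\in A\},
\end{aligned}
$$
and abbreviate $2U=U+U$ and $B(x;U)=B(\{x\};U)$. Thus
\begin{equation}\label{balls}
B(A;U+V)=B(B(A;U);V),
\end{equation}
see Remark~\ref{convention} on the order of coordinates. For a sequence of relations $(U_i)_{i\ge k}$ let
$$\textstyle\sum_{i\ge k}U_i=\bigcup_{n\ge k}(U_k+\dots+U_n).$$

The main theorem of Banakh and Repov\v s \cite[Theorem 1.1]{BR} reads as follows.

\begin{theorem}\label{topbase}
Let $(X_n)_{n\in\w}$ be a tower of uniform spaces. The sets
$$\textstyle B(x;\sum_{i\ge|x|}U_i),\quad\mbox{where $x\in X$ and $U_i\in\U_{X_i}$ for all $i\ge|x|$,}$$
are open in $X=\ulim X_n$ and form a base of its topology.
\end{theorem}

The difficulty is to show that such a set is a neighborhood of $x$. In \cite{BR} this takes four steps. Isbell's extension theorem \cite{Is} produces a monotone sequence of pseudometrics on the spaces $X_n$. These are glued into one pseudometric on $X$ by an infimum over chains. The chains are reduced to those whose heights first fall and then rise. Finally, the falling part is removed by moving $x$ into the lowest space $X_n$ whose closure contains it. The later papers \cite{BRG} and \cite{BRLF} quote the result, and we know of no other proof.

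Our proof starts from the observation that a neighborhood of one point can be detected by a function of one variable. We build this function level by level, and allow it to change slightly on the earlier levels. The changes are summable, so exact extensions are never needed and each step is given by one explicit formula.

A pseudometric $d$ on a uniform space $Z$ is {\em uniform} if all the sets $\{d<\e\}=\{(x,y)\in Z^2:d(x,y)<\e\}$, $\e>0$, are entourages. We shall use two standard facts.
\begin{itemize}
\item[(A)] Every entourage of a uniform space contains the set $\{d<1\}$ for some uniform pseudometric $d$, see \cite[8.1.11]{En}.
\item[(B)] A pseudometric on $\ulim X_n$ is uniform if it is uniform on each $X_n$. A real function on $\ulim X_n$ is uniformly continuous if it is so on each $X_n$.
\end{itemize}
Fact (B) is immediate from the definition: the uniformity induced on $X$ by such a pseudometric or function makes all inclusions $X_n\to X$ uniformly continuous, so it is coarser than that of $\ulim X_n$.

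Two further theorems of \cite{BR} accompany Theorem~\ref{topbase}, and we prove them too. Let $d_n$ be a uniform pseudometric on $X_n$ for each $n\in\w$. The sequence $(d_n)$ is {\em monotone} if $d_n\le d_{n+1}$ on $X_n^2$ for all $n$. Its {\em limit} is the pseudometric on $X$ given by
$$\dlim d_n(x,y)=\inf\Big\{\sum_{i=1}^m d_{\max\{|x_{i-1}|,|x_i|\}}(x_{i-1},x_i):x=x_0,x_1,\dots,x_m=y\Big\}.$$
The next statement is \cite[Theorem 1.4]{BR}. It plays no part in our proof of Theorem~\ref{topbase}.

\begin{theorem}\label{unifbase}
For every tower $(X_n)_{n\in\w}$, the limits of monotone sequences of uniform pseudometrics generate the uniformity of $\ulim X_n$.
\end{theorem}

The last statement, \cite[Theorem 1.6]{BR}, involves the following notion.

\begin{definition}
A function $f:Z\to Y$ between uniform spaces is {\em regular at} $A\subset Z$ if for all $U\in\U_Y$ and $V\in\U_Z$ some $W\in\U_Z$ has this property: each $z\in B(A;W)$ admits a point $a\in A$ with $(a,z)\in V$ and $(f(z),f(a))\in U$.
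\end{definition}

\begin{theorem}\label{continuity}
Let $(X_n)_{n\in\w}$ be a tower, $Y$ a uniform space, and $f:\ulim X_n\to Y$ a function. If $f|X_n$ is continuous and regular at $X_{n-1}$ for every $n\ge1$, then $f$ is continuous.
\end{theorem}

Section~\ref{ptopbase} contains the whole proof of Theorem~\ref{topbase}. Theorems~\ref{unifbase} and \ref{continuity} are proved in Sections~\ref{punifbase} and \ref{pcontinuity}. Section~\ref{remarks} records the sources of the ideas and comments on conventions.

\section{Proof of Theorem~\ref{topbase}}\label{ptopbase}

The first lemma passes from one level of the tower to the next. For a real function $f$ we denote by $\{f<1\}$ the set of points of its domain at which $f<1$.

\begin{lemma}\label{step}
Let $A$ be a non-empty subspace of a uniform space $Z$, let $f:A\to[0,1]$ be uniformly continuous, and let $U\in\U_Z$ and $\e>0$. Then there is a uniformly continuous function $g:Z\to[0,1]$ such that
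$$f-\e\le g|A\le f\quad\mbox{and}\quad\{g<1\}\subset B(\{f<1\};U).$$
\end{lemma}

\begin{proof}
Since $A$ is a subspace of $Z$, there is $V\in\U_Z$ such that $|f(a)-f(b)|<\e$ for all $(a,b)\in V\cap A^2$. By (A), choose a uniform pseudometric $d$ on $Z$ with $\{d<1\}\subset U\cap V$, and put
\begin{equation}\label{formula}
g(z)=\inf_{a\in A}\,\min\{1,\,f(a)+d(a,z)\}.
\end{equation}
As an infimum of $1$-Lipschitz functions with respect to $d$, the function $g$ is $1$-Lipschitz and hence uniformly continuous.

Let $z\in A$. The choice $a=z$ gives $g(z)\le f(z)$. The minimum in (\ref{formula}) equals $1$ if $d(a,z)\ge1$, and is at least $f(a)>f(z)-\e$ if $d(a,z)<1$. Hence $g(z)\ge f(z)-\e$.

Finally, if $z\in Z$ and $g(z)<1$, then $f(a)+d(a,z)<1$ for some $a\in A$. For this point $f(a)<1$ and $(a,z)\in U$.
\end{proof}

Now fix a tower $(X_n)_{n\in\w}$ and let $X=\ulim X_n$. In the next lemma the number $k$ may exceed the height of $x$.

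\begin{lemma}\label{nbhd}
If $x\in X_k$ and $U_i\in\U_{X_i}$ for all $i\ge k$, then the set $O=B(x;\sum_{i\ge k}U_i)$ is a neighborhood of $x$ in $X$.
\end{lemma}

\begin{proof}
Let $f_{k-1}$ be the zero function on $\{x\}$. Applying Lemma~\ref{step} repeatedly, we obtain uniformly continuous functions $f_n:X_n\to[0,1]$, $n\ge k$, such that
\begin{equation}\label{close}
f_{n-1}-2^{-n}\le f_n\le f_{n-1}\quad\mbox{on the domain of $f_{n-1}$}
\end{equation}
and $\{f_n<1\}\subset B(\{f_{n-1}<1\};U_n)$. By (\ref{balls}) and induction,
\begin{equation}\label{inside}
\{f_n<1\}\subset B(x;U_k+\dots+U_n)\subset O.
\end{equation}

By (\ref{close}), the functions $f_n$ converge uniformly on each $X_m$. Their limit $f:X\to[0,1]$ is therefore uniformly continuous on each $X_m$, and so on $X$ by (B). We have $f(x)=0$ by (\ref{close}), and $f=1$ outside $O$ by (\ref{inside}). Thus $\{f<1\}$ is an open set with $x\in\{f<1\}\subset O$.
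\end{proof}

To prove Theorem~\ref{topbase}, we first check that each set $O=B(x;\sum_{i\ge|x|}U_i)$ is open. A point $y\in O$ lies in $B(x;U_{|x|}+\dots+U_m)\subset X_{m+1}$ for some $m\ge|x|$. By (\ref{balls}), the set $O$ contains $B(y;\sum_{i\ge m+1}U_i)$, which is a neighborhood of $y$ by Lemma~\ref{nbhd}.

It remains to find such a set inside a given ball $B(x;U)$, where $U\in\U_X$. By (A), there is a uniform pseudometric $d$ on $X$ with $\{d<1\}\subset U$. Put $U_i=\{d<2^{-i-1}\}\cap X_i^2\in\U_{X_i}$. The triangle inequality gives $\sum_{i\ge|x|}U_i\subset\{d<1\}$, and hence $x\in B(x;\sum_{i\ge|x|}U_i)\subset B(x;U)$. \qed

\section{Proof of Theorem~\ref{unifbase}}\label{punifbase}

By (A), it is enough to show that the limits of monotone sequences are exactly the uniform pseudometrics on $X=\ulim X_n$.

Let $(d_n)$ be monotone and $x,y\in X_m$. The two-point chain gives
$$\dlim d_n(x,y)\le d_{\max\{|x|,|y|\}}(x,y)\le d_m(x,y).$$
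So $\dlim d_n$ is uniform on each $X_m$, and therefore on $X$ by (B).

Conversely, let $d$ be a uniform pseudometric on $X$. Its restrictions $d_n=d|X_n^2$ form a monotone sequence of uniform pseudometrics, and $\dlim d_n=d$ by the triangle inequality. \qed

\section{Proof of Theorem~\ref{continuity}}\label{pcontinuity}

Fix a point $x\in X_k$, where $k\ge1$, and a uniform pseudometric $\rho$ on $Y$. By (A), it suffices to find a neighborhood of $x$ all of whose points $y$ satisfy $\rho(f(x),f(y))<1$.

Put $B_{k-1}=\{x\}$. For $n\ge k$ we shall choose entourages $W_n\in\U_{X_n}$, and put $B_n=B(B_{n-1};W_n)\subset X_n$, so that
\begin{equation}\label{invariant}
\rho(f(x),f(y))<1-2^{-n}\quad\mbox{for all }y\in B(B_{n-1};2W_n).
\end{equation}
Since $B_n\subset B(B_{n-1};2W_n)$, the set $\bigcup_{n\ge k}B_n=B(x;\sum_{n\ge k}W_n)$ will then be the required neighborhood, by Lemma~\ref{nbhd}.

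The continuity of $f|X_k$ provides $W_k$. Given $W_n$, take a symmetric entourage $V\in\U_{X_{n+1}}$ with $2V\cap X_n^2\subset W_n$. The regularity of $f|X_{n+1}$ at $X_n$, applied to $V$ and $U=\{\rho<2^{-n-1}\}$, yields an entourage $W\in\U_{X_{n+1}}$. Choose $W_{n+1}\in\U_{X_{n+1}}$ with $2W_{n+1}\subset V\cap W$.

Let $y\in B(B_n;2W_{n+1})$, so that $(b,y)\in V\cap W$ for some $b\in B_n$. By the choice of $W$, there is $a\in X_n$ with $(a,y)\in V$ and $\rho(f(a),f(y))<2^{-n-1}$. Then $(b,a)\in 2V\cap X_n^2\subset W_n$, whence $a\in B(B_n;W_n)=B(B_{n-1};2W_n)$. Applying (\ref{invariant}) to $a$, we get
$$\rho(f(x),f(y))<1-2^{-n}+2^{-n-1}=1-2^{-n-1}.$$
This is (\ref{invariant}) for $n+1$. \qed

\section{Relation to earlier work and conventions}\label{remarks}

\begin{remark}
All three theorems are due to Banakh and Repov\v s. The contribution of this paper is the proof of Theorem~\ref{topbase} through Lemmas~\ref{step} and \ref{nbhd}, together with the observation that Theorem~\ref{unifbase} needs no analysis of chains. The ingredients are classical.

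Formula (\ref{formula}) is a truncated form of McShane's extension formula \cite{McS}, and such infima were already used for approximation by Hausdorff \cite{Ha}. Lemma~\ref{step} is an approximate version of Kat\v etov's theorem \cite{Ka} on extending bounded uniformly continuous functions, with added control of the set $\{g<1\}$. The survey \cite{Hu} traces the history of these methods. Building a function one level at a time is the usual way to prove that a topological direct limit of a closed tower of normal spaces is normal.

The last paragraph of Section~\ref{ptopbase} and the first half of Section~\ref{punifbase} are essentially the arguments of \cite{BR}. Section~\ref{pcontinuity} reorganizes the proof in \cite{BR} as one forward induction. A doubled last entourage is carried through a similar induction in \cite[\S3]{BRLF}.
\end{remark}

\begin{remark}\label{separated}
If all the spaces $X_n$ are separated, then so is $\ulim X_n$. Hence it makes no difference whether separation is included in the definition of a uniform space. Indeed, given $x\ne y$, choose $k\ge1$ with $x,y\in X_k$ and $U_k\in\U_{X_k}$ with $(x,y)\notin U_k$, and let $U_i=X_i^2$ for $i>k$. In the proof of Lemma~\ref{nbhd} we then have $f_k(y)=1$, so (\ref{close}) gives $f(y)\ge1-2^{-k}>0=f(x)$.
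\end{remark}

\begin{remark}\label{convention}
In the arXiv version of \cite{BR} the ball $B(x;U)$ is defined by the condition $(y,x)\in U$, while the proofs use the rule (\ref{balls}). A sum of symmetric entourages need not be symmetric, so the order of coordinates matters. With that definition taken literally, $B(x;\sum_{i\ge|x|}U_i)$ would always lie in $X_{|x|}$. We have used the order for which (\ref{balls}) holds, and this is the form in which the theorem is applied in \cite{BR} and \cite{BRLF}.
\end{remark}

\end{document}
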